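\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ed}{\delta_E}
\newcommand{\self}{\mathsf{self}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\Occ}{\mathrm{Occ}^E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Xp}{\X_{\mathsf{pref}}}
\newcommand{\Xs}{\X_{\mathsf{suf}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
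\newcommand{\dol}{\texttt{\$}}

\title{Tight Communication Bounds for Pattern Matching\\
with Weighted and Unweighted Edits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Pattern Matching with Edits} asks for the fragments of a length-$n$ text that are
within edit distance $k$ of a length-$m$ pattern. Its one-way communication complexity is
the number of bits needed to convey the answer to a party that sees neither string. For
unit edit costs and an alphabet of size $\sigma$, Kociumaka, Nogler, and Wellnitz [CPM'26]
encode all such fragments, with all their optimal edit sequences, in
$\Oh(n/m\cdot k\log(m\sigma/k))$ bits.

We strengthen their theorem to weighted edit distance, where every edit costs at least $1$.
The same bound holds for every metric weight function, however large its values, and it
holds for every weight function once $n\ge mk$. In general, if the weights are within a
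factor $\rho$ of a metric, then
\[
  \Oh\Big(\frac nm\,k\log\frac{m\sigma}{k}+pk\log\frac{n\sigma}{p^2k}\Big)
  \text{ bits suffice, where } p=\min\Big\{\rho\,\frac nm,\;k,\;\sqrt{n/k}\Big\}.
\]
We prove that this is optimal up to a constant factor whenever $n\ge 2m$ and $\sigma\ge5$.
In particular, $\Omega(k^2)$ bits can be necessary without the triangle inequality.

We also close the gap that remained for unit costs when only the starting positions are
reported. For $k\le m/2\le n/4$, the complexity of that variant is
$\Theta(\min\{n,\,n/m\cdot k\log(m\min(\sigma,m)/k)\})$.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of \textsc{Pattern Matching with Edits}~\cite{S80} consists of a pattern $P$ of
length $m$, a text $T$ of length $n$, and an integer threshold $k$. Both strings are over
an alphabet $\Sigma$ of size $\sigma\ge2$. The basic task is to find
\[
  \Occ_k(P,T)=\{i\in[0\dd n] : \ed(P,T[i\dd j))\le k\text{ for some }j\in[i\dd n]\},
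\]
where $\ed$ counts the insertions, deletions, and substitutions needed to turn one string
into another. In the \emph{weighted} edit distance $\ed^w$, the cost of an edit depends on
the characters involved and is normalized to be at least $1$.

Beyond a long line of faster algorithms~\cite{LV89,CH02,CKW20,CKW22,K26}, the problem has
been studied in streaming~\cite{KPS21}, quantum~\cite{KNW24}, and weighted~\cite{CKW25}
settings. We consider its \emph{one-way communication complexity}. Alice holds $P$ and $T$
and sends one message, from which Bob has to produce the answer. Both know $n$, $m$, $k$,
$\Sigma$, and the weights. Protocols are deterministic, and only the message length counts.

For unit costs, Kociumaka, Nogler, and Wellnitz~\cite{KNW24} proved that $\Occ_k(P,T)$
requires $\Omega(n/m\cdot k\log(m/k))$ bits and can be sent in $\Oh(n/m\cdot k\log^2m)$
bits. The state of the art is their follow-up~\cite{KNW26}: with
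$\Oh(n/m\cdot k\log(m\sigma/k))$ bits, Bob learns all $k$-error occurrences and all their
optimal edit sequences, and this is optimal for that output. The bound agrees with that of
Clifford, Kociumaka, and Porat~\cite{CKP19} for mismatches. Two questions remain.
\begin{enumerate}
\item \emph{Does the theorem survive weights?} Charalampopoulos, Kociumaka, and
  Wellnitz~\cite{CKW25} ask whether the results of~\cite{KNW24} can be lifted to weighted
  edits. The existing encodings preserve only the alignments with the fewest edits, and a
  cheapest alignment need not be one of them.
\item \emph{Does the alphabet matter for $\Occ_k(P,T)$ alone?} As noted in~\cite{KNW26},
  the known bounds for this set do not meet when $k\ge m^{1-o(1)}$ and $\sigma$ is
  unbounded.
\end{enumerate}

\paragraph{Our Results.}
We answer both questions. A weight function $w$ has \emph{distortion at most $\rho$} if
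$\mu\le w\le\rho\mu$ for some normalized metric $\mu$. Thus, metrics have distortion $1$,
and the distortion of any $w$ is at most its largest value. Throughout, we write
\[
  \beta=\frac nm,\qquad p=\min\big\{\rho\beta,\,k,\,\sqrt{n/k}\big\},\qquad
  B_1=\beta k\log\frac{m\sigma}{k},\qquad B_2=pk\log\frac{n\sigma}{p^2k}.
\]
Here, $B_1$ is the bound of~\cite{KNW26}. Logarithms are binary, and both of the above are
at least $1$.

\begin{mtheorem}\label{thm:ub}
Let $n\ge m\ge k\ge1$, and let $w$ be a normalized weight function of distortion at most
$\rho$. There is a one-way protocol with $\Oh(B_1+B_2)$ bits from which Bob recovers every
fragment $T[i\dd j)$ with $\ed^w(P,T[i\dd j))\le k$, together with the edit information of
all $w$-optimal alignments of $P$ onto it. The hidden constant is absolute.
\end{mtheorem}

\begin{remark}
Since $p\ge1$ and $p\log(\beta/p)\le\beta$, we have
\begin{equation}\label{eq:B}
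  B_2\le pk\log(m\sigma/k)+pk\log(\beta/p)\le(p/\beta+1)\,B_1 .
\end{equation}
Hence, $\Oh(B_1)$ bits suffice if $w$ is a metric, if $w$ is bounded by a constant, or if
$n\ge\min\{mk,m^2/k\}$. The main theorem of~\cite{KNW26} is the case of the discrete
metric, and our proof does not use it. For arbitrary weights, the bound is
$\Oh((\beta k+\min\{k^2,\sqrt{nk}\})\log(n\sigma))$.
\end{remark}

The dependence on each of the five parameters is optimal.

\begin{mtheorem}\label{thm:lbw}
Let $n/2\ge m\ge k\ge1$, $\sigma\ge5$, and $\rho\ge1$. For some symmetric normalized weight
function $w$ of distortion at most $\rho$, reporting the edit information of even one
$w$-optimal alignment per $k$-error occurrence requires $\Omega(B_1+B_2)$ bits.
\end{mtheorem}

For example, take $n=2m$, $m=k^3$, and five letters. Then $\Oh(k\log k)$ bits suffice for
every metric, but some symmetric weight function needs $\Omega(k^2)$ bits.

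For the second question, one might hope to remove $\sigma$ from the upper bound. This is
impossible: only renaming the letters and sending a bit mask save anything over $B_1$.

\begin{mtheorem}\label{thm:lbp}
Let $n/2\ge m>k\ge1$, and assume that $k\le m/2$ or $\sigma\ge3$. For unit costs, the
one-way communication complexity of reporting $\Occ_k(P,T)$ is
\[
  \Theta\Big(\min\Big\{n,\ \frac nm\,k\log\frac{m\min(\sigma,m)}{k}\Big\}\Big).
\]
\end{mtheorem}

For $k=m/\log m$ and $\sigma=m$, this raises the lower bound from
$\Omega(n\log\log m/\log m)$ to $\Omega(n)$. We do not determine the complexity of
reporting only the starting positions under non-metric weights, and we make no claims about
running times.

\paragraph{Our Techniques.}
The upper bound builds on several earlier ideas. From~\cite{KNW24}, we take the inference
graph, the periodicity of its black components, and the charging of compressible regions to
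nearby edits through a cover with small overlap. From~\cite{KNW26}, we take the idea of
storing only a cheapest piece of each further alignment. Placeholders, chains of greatest
common divisors, and describing each shift only modulo the previous divisor go back
to~\cite{CKP19}. Self-edit distance is due to~\cite{CKW23}, and the observation that
disjoint alignments make a string compressible appears in~\cite{KPS21}.

What is new is that we fix the inference graph of all relevant alignments, over the entire
text, before choosing what to send. This makes the choice of the stored pieces independent
of the weighted part of the argument. It also lets all parts of the text share their
information about the pattern, which is why $B_2$ is not multiplied by $n/m$. A short
counting argument replaces the structural results of~\cite{CKW20}, on which \cite{KNW26}
relies for small $k$. The earlier lower bounds~\cite{KNW24,KNW26} use $P=\zero^m$. Ours
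place marks in both strings, so that each shift makes different marks collide.

\section{Preliminaries}

\subsubsection*{Sets and Strings}
We use $[i\dd j]$, $[i\dd j)$, and $(i\dd j)$ for closed, half-open, and open intervals of
integers. Strings are indexed from $0$ unless stated otherwise, and $X[i\dd j)$ is the
\emph{fragment} of $X$ at positions $[i\dd j)$. A positive integer $s$ is a \emph{period}
of $X$ if $X[i]=X[i+s]$ whenever both sides exist. The infinite repetition of $Q$ is
$Q^\infty$.

\subsubsection*{Weighted Edit Distance and Alignments}
A \emph{normalized weight function} is a map $w:(\Sigma\cup\{\eps\})^2\to\mathbb{R}$ with
$w(a,a)=0$ and $w(a,b)\ge1$ for $a\ne b$.

\begin{definition}
An \emph{alignment} of $X[x\dd x')$ onto $Y[y\dd y')$ is a lattice path from $(x,y)$ to
$(x',y')$. A step from $(i,j)$ goes to one of three points:
\begin{itemize}
\item to $(i+1,j)$, \emph{deleting} $X[i]$ at cost $w(X[i],\eps)$;
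\item to $(i,j+1)$, \emph{inserting} $Y[j]$ at cost $w(\eps,Y[j])$; or
\item to $(i+1,j+1)$, \emph{aligning} $X[i]$ to $Y[j]$ at cost $w(X[i],Y[j])$.
\end{itemize}
Aligning equal characters is a \emph{match}, and every other step is an \emph{edit}. The
\emph{edit information} lists the positions and the characters of all edits. We call
$Y[y\dd y')$ the \emph{image} of the alignment.
\end{definition}

The distance $\ed^w$ is the least cost of an alignment, and alignments attaining it are
\emph{$w$-optimal}. Subpaths of $w$-optimal alignments are $w$-optimal. An alignment of
cost at most $k$ makes at most $k$ edits, so $j-i$ stays within $k$ of its initial value.
The endpoints and the edit information determine the path. The aligned pairs form an
order-preserving matching, and every such matching comes from an alignment. A
\emph{$k$-error occurrence} is a fragment $F$ of $T$ with $\ed^w(P,F)\le k$.

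Edit information can reveal many more characters than it lists.

\begin{lemma}\label{lem:reveal}
Let $|X|=|Y|$. Suppose that, for each $i$, Bob knows the value $Y[i]$ or knows that
$Y[i]=X[i]$. Then the edit information of an alignment of $X$ onto $Y$ tells him every
$X[i]$ that is not aligned to $Y[i]$.
\end{lemma}
\begin{proof}
An edited $X[i]$ is listed. Otherwise, it is matched to some $Y[i']$ with $i'\ne i$. Either
Bob knows $Y[i']$, or he knows that $X[i]=X[i']$. In the latter case, $X[i']$ is not
aligned to $Y[i']$, and he continues with $i'$. The matching preserves order, so the
visited positions are strictly monotone and the process ends.
\end{proof}

\section{Upper Bound: Proof Overview}

This section outlines the proof of Main Theorem~\ref{thm:ub}. The full proof is in
Appendix~\ref{app:full}.

\subsection{Recap: The Encoding for Unit Costs}

Given a set $S$ of alignments, the inference graph of~\cite{KNW24} connects the characters
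that they match. A component is \emph{red} if it contains an edited character and
\emph{black} otherwise. Each alignment in $S$ acts on the black characters as a plain
shift, so these can be replaced by a periodic sequence of placeholders. The protocols
of~\cite{KNW24,KNW26} grow $S$ step by step. Each step changes the graph, and its structure
has to be established again.

\subsection{Toward an Encoding for All Weights}

We let $S$ contain \emph{all} $w$-optimal alignments of cost at most $k$. If this leaves no
black character, we add the alignments one at a time, stop just before the last black
character disappears, and send the next alignment explicitly. Either way, the task is to
encode the red characters of $P$. They form \emph{gaps} between consecutive black
characters. We sort the gaps into \emph{columns} by their index modulo $g$, the greatest
common divisor of all shifts.

First, $\Oh(k\log(m\sigma/k))$ bits reduce all gaps of $P$ to $g$ consecutive ones
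(Lemma~\ref{lem:layers}). The only property of the weights used here is $\mu\le w$.

Second, these $g$ gaps are compressible (Lemma~\ref{lem:self}). We connect each column by a
tree of alignments, at total cost $\Oh(\beta k)$ over all columns. If a character is
matched throughout its tree and is still red, then some alignment in $S$ makes a detour
around it. By Lemma~\ref{lem:reveal}, a detour reveals the characters that it avoids, so it
suffices to bound the total cost of a minimal covering set of detours. We do this in three
ways.
\begin{itemize}
\item A detour costs at most $\rho$ times as much as the route through the tree. This gives
  $\Oh(\rho\beta k)$.
\item If the pattern gaps agree along a detour, then a single tree edge offers an
  alternative route, and no triangle inequality is needed. They disagree in only $\Oh(k)$
  places, and no detour costs more than $k$. This gives $\Oh(\beta k+k^2)$.
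\item If there are at most $\lambda$ shifts, we compare with one fixed alignment per shift
  and per window of the text. This gives $\Oh(\lambda\beta k)$.
\end{itemize}
Finally, if the range of shifts contains $\lambda$ multiples of $g$, then some $g$
consecutive gaps span only $\Oh(m/\lambda)$ characters. Balancing this against the third
estimate produces the term $\sqrt{n/k}$ in $p$.

\section{Lower Bounds}

We use two known lower bounds for unit costs.

\begin{fact}[{\cite[Main Theorem 2]{KNW26}}]\label{fct:lb26}
For $n\ge m\ge k\ge1$, reporting the edit information of an optimal alignment for each
$k$-error occurrence requires $\Omega(B_1)$ bits.
\end{fact}

\begin{fact}[{\cite[Main Theorem 2]{KNW24}}]\label{fct:lb24}
For $n/2\ge m>k\ge1$, reporting $\Occ_k(\zero^m,T)$ for $T\in\{\zero,\mathtt1\}^n$ requires
$\Omega(\beta k\log(m/k))$ bits.
\end{fact}

\subsection{Weighted Edit Information}

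\begin{proof}[Proof of Main Theorem~\ref{thm:lbw}]
If $B_2\le25B_1$, we take unit costs and apply Fact~\ref{fct:lb26}. Otherwise, $p>24\beta$
by~\eqref{eq:B}, and it suffices to prove a bound of $\Omega(B_2)$. Define the positive
integers
\[
  c=\Big\lfloor\frac\beta2\Big\rfloor,\quad
  \lambda=\Big\lfloor\frac{p}{24\beta}\Big\rfloor,\quad t=c\lambda,\quad
  K=t\Big\lfloor\frac{k}{14t}\Big\rfloor,\quad
  \ell=\Big\lfloor\frac{m}{5\lambda K}\Big\rfloor .
\]
Then $p/192\le t\le p/48$ and $k/28\le K\le k/14$. Moreover,
$m/(5\lambda K)=mc/(5tK)\ge0.7\,n/(tk)$, which gives $\ell\ge5t\cdot n/(p^2k)\ge5t$.

\emph{The weights.}
Fix four letters $\zero,\ta,\tb,\dol$. Call $\tb$, $\dol$, and $\eps$ \emph{heavy}. For
$x\ne y$, let $\mu(x,y)=c$ if $x$ or $y$ is heavy, and $\mu(x,y)=1$ otherwise. This is a
metric. Let $w$ agree with $\mu$, except that
\[
  w(x,\eps)=w(\eps,x)=12t\ \text{ for letters }x\ne\dol,
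  \qquad w(\ta,\tb)=w(\tb,\ta)=24t .
\]
We have $\mu\le w\le24\lambda\mu\le\rho\mu$.

\emph{The strings.}
A \emph{payload} is a string of length $\ell$ with exactly $t$ characters from
$\Sigma\setminus\{\zero,\ta,\tb,\dol\}$ and $\zero$ elsewhere. Given payloads
$Y_0,\dots,Y_{K-1}$, let $Q$ be the concatenation of the $K$ \emph{gadgets}
$\dol\,Y_i\,\zero\,Y_i\,\dol$. The middle position of a gadget is its \emph{center}. Note
that $\lambda|Q|\le5\lambda K\ell\le m$.

The pattern is $Q^\infty[0\dd m)$ with $\ta$ written into all centers of the first copy of
$Q$. The text consists of $c$ blocks $Q^\infty[0\dd 2m)$, padded with zeros to length $n$
and modified as follows. Write each $z\in[0\dd t)$ as $u\lambda+s$ with
$s\in[0\dd\lambda)$. In copy $s$ of $Q$ in block $u$, put $\tb$ into the centers of the
gadgets $i\equiv z\pmod t$. Let $F_z$ be the length-$m$ fragment starting at that copy. It
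lies within block $u$, so it contains at most $\lambda K/t=K/c$ letters $\tb$. We index
$F_z$ from $0$. The strings $P$ and $F_z$ differ only at centers, and $\ta$ faces $\tb$ in
exactly $K/t$ gadgets, which we call \emph{collisions}.

\emph{Each $F_z$ is a $k$-error occurrence.}
Within a collision, aligning characters at a fixed offset of $+1$ or $-1$ never pairs $\ta$
with $\tb$. The two gadgets together contain $5$ heavy characters and $4t+1$ other nonzero
ones. Hence, such steps cost at most $5c+4t+1\le10t$ in total. Deleting the first $\dol$
and inserting the last one therefore lets us traverse a collision at cost at most $12t$.
Using substitutions elsewhere, we get
\[
  \ed^w(P,F_z)\le K+(K/c)\cdot c+(K/t)\cdot12t=14K\le k .
\]

\begin{claim}\label{clm:detour}
Let $\A$ be a $w$-optimal alignment of $P$ onto $F_z$. In every collision, one of the two
copies of the payload has no position that $\A$ aligns to itself.
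\end{claim}
\begin{proof}
Suppose otherwise, and let the gadget start at position $\alpha$. Then $\A$ visits a point
$(y,y)$ with $y$ in the second copy and a point $(x,x)$ with $x$ in the first copy. Take
the smallest such $x$. The positions $[x\dd y)$ contain the center but no $\dol$. Between
these points, $\A$ either substitutes $\ta$ by $\tb$ or makes both an insertion and a
deletion. In both cases, it pays at least $24t$.

The point preceding $(x,x)$ on $\A$ is $(x-1,x)$, $(x,x-1)$, or $(x-1,x-1)$. In the last
case, $x-1=\alpha$ by minimality, so inserting $\dol$ leads to $(x-1,x)$ at cost $c$. From
the preceding point, we can thus reach offset $\pm1$, keep this offset until $(y-1,y)$ or
$(y,y-1)$, and return to $(y,y)$ with one edit. This costs at most $c+10t+12t<24t$,
contradicting optimality.
\end{proof}

The characters of $F_z$ at the centers do not depend on the payloads, and $F_z$ equals $P$
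elsewhere. By Claim~\ref{clm:detour} and Lemma~\ref{lem:reveal}, any $w$-optimal alignment
onto $F_z$ reveals $Y_i$ for all $i\equiv z\pmod t$. So the message determines all $K$
payloads. Each of them has at least $((\sigma-4)\ell/t)^t\ge(n\sigma/(p^2k))^t$ possible
values, which forces $\Omega(Kt\log(n\sigma/(p^2k)))=\Omega(B_2)$ bits.
\end{proof}

\subsection{Starting Positions for Unit Costs}

\begin{proof}[Proof of Main Theorem~\ref{thm:lbp}]
Let $\sigma'=\min(\sigma,m)$ and $L=m/k$. For the upper bound, Alice either sends a bit
mask, or she merges the letters absent from $P$, renames the at most $\min(\sigma,m+1)$
remaining letters, and applies Main Theorem~\ref{thm:ub} (or~\cite{KNW26}).

We turn to the lower bound. If $k>m/2$, let $r=m-k$ and $P=\zero^{2r}\dol^{m-2r}$. For
binary $T$, we have $\Occ_k(P,T)=\Occ_r(\zero^{2r},T)$, so Fact~\ref{fct:lb24} gives
$\Omega(n)$. Now let $L\ge2$. If $L<4$ or $\sigma'<L^8$, then Fact~\ref{fct:lb24} already
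gives the claimed bound. We thus assume that $L\ge4$ and $m\ge\sigma'\ge L^8\ge2^{16}$, and
we prove a bound of $\Omega(n/L\cdot\min\{L,\log\sigma'\})$.

\emph{Parameters.}
Set $a=\lceil L\rceil$, $b=a+1$, $\gamma=1/a+1/b-1/(ab)=2/b$, and
$h=\lfloor\min\{2^{L-1},(\sigma')^{1/4}\}\rfloor\ge8$. Let $M$ be the largest multiple of
$ab$ with $16M\le m-k$. Since $ab\le2L^2\le2m^{1/4}$ and $k\ge m^{7/8}\ge16ab$, we have
\[
  k\le m-16M\le2k,\qquad 2hab\le4\sqrt m\le m/32\le M,\qquad 1\le\gamma M\le k/8 .
\]
We use the letters $\zero,\mathtt x,\mathtt y$, fifteen separators, and \emph{code letters}
$c_0,\dots,c_{2h-1}$, so $2h+18\le\sigma$ letters in total. As $2h<2^b$, we can fix
distinct nonempty sets $R_0,\dots,R_{2h-1}\subseteq[0\dd b)$.

\emph{The strings.}
Let $\phi$ replace each letter by a \emph{cell}, which is that letter followed by the
fifteen separators in a fixed order. Define $X$ of length $M$ by $X[a(ub+r)]=c_u$ for
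$u\in[0\dd 2h)$ and $r\in R_u$, with $\mathtt x$ at the remaining multiples of $a$ and
$\zero$ elsewhere. Let $P=\phi(X)Z$. The tail $Z$ is the prefix of
$\phi(\mathtt x)^\infty$ of length $m-16M$, with further characters overwritten so that it
contains exactly $k+1-\gamma M$ letters $\mathtt x$. The displayed inequalities make this
possible.

The text is the length-$n$ prefix of $\phi(Y)$. Here, $Y$ is an infinite string with
$\mathtt y$ or a code letter at each multiple of $b$ and $\zero$ elsewhere. A \emph{hit} of
a shift $d\in\mathbb Z$ is a position $i$ with $X[i]=Y[i+d]\ne\zero$.

\begin{claim}\label{clm:hit}
Suppose that no shift has two hits, and let $0\le s\le(n-m)/16$. Then
$16s\in\Occ_k(P,T)$ if and only if $s$ has a hit.
\end{claim}
\begin{proof}
Let $\chi_d(i)=1$ if $a$ divides $i$ or $b$ divides $i+d$, and $\chi_d(i)=0$ otherwise.
Then $X[i]\ne Y[i+d]$ exactly when $\chi_d(i)=1$ and $i$ is not a hit of $d$. As $a$ and
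$b$ are coprime, $\chi_d$ sums to $\gamma M$ over $[0\dd M)$, and to at least $\gamma u-3$
over any $u$ consecutive integers. If $s$ has a hit, then $P$ and $T[16s\dd 16s+m)$ differ
in $(\gamma M-1)+(k+1-\gamma M)=k$ positions.

Suppose that $s$ has no hit, and consider any alignment of $P$ onto a fragment starting at
$16s$. It edits every $\mathtt x$ in $Z$, so it suffices to find $\gamma M$ edits in its
part for $\phi(X)$. Call cell $i$ of $\phi(X)$ \emph{rigid with shift $d$} if its sixteen
characters are aligned to those of cell $i+d$ of $T$. Because of the separators, every
other cell has an edit inside it. Add a virtual rigid cell $-1$ with shift $s$.

A \emph{jump} is the possibly empty stretch between two consecutive rigid cells with
different shifts. A jump of $u$ cells differs in length from its image by at least $16$, so
it costs at least $\max(u,16)\ge\gamma u+8$. If there are $q$ jumps, the remaining cells
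form $q+1$ runs, each with a single shift $d$. In such a run, every cell $i\ge0$ other than
the hit of $d$ costs at least $\chi_d(i)$. For $q=0$, the total is therefore at least
$\gamma M$. For $q\ge1$, it is at least $\gamma M+8q-4(q+1)\ge\gamma M$.
\end{proof}

\emph{Counting.}
Setting $Y[b(v+au)]=c_u$ creates one hit for each shift $bv-ar$ with $r\in R_u$, and no
other hits. We call this \emph{assigning $u$ to $v$}. The map $(v,r)\mapsto bv-ar$ is
injective on $\mathbb Z\times[0\dd b)$. Let $V=\lfloor(n-m)/(16b)\rfloor\ge M/b\ge2ah$.
Suppose that we assign at most one value to each $v\in[a\dd V]$, keep the numbers $v+au$
distinct, and place no other code letters in $Y$. Then no shift has two hits, and all
shifts with a hit lie in the range of Claim~\ref{clm:hit}. Since the sets $R_u$ are
distinct and nonempty, $\Occ_k(P,T)$ determines the assignment.

Any $ah$ consecutive integers split into $a$ progressions $\{v_0+ax:x\in[0\dd h)\}$. Hence,
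$[a\dd V]$ contains at least $V/(4h)$ disjoint such progressions. For each of them, choose
a permutation $\pi$ of $[0\dd h)$ and assign $u=h+\pi(x)-x$ to $v=v_0+ax$. The numbers
$v+au=v_0+a\pi(x)+ah$ are distinct within and across progressions. We obtain at least
$(h!)^{V/(4h)}$ different sets $\Occ_k(P,T)$. Thus,
$\Omega(V\log h)=\Omega(n/L\cdot\min\{L,\log\sigma'\})$ bits are needed.
\end{proof}

\appendix

\section{Additional Preliminaries}

\subsubsection*{Metric Weights, Self-Edit Distance, and Periodicity}
The \emph{self-edit distance} $\self(X)$~\cite{CKW23} is the least number of edits in an
alignment of $X$ onto $X$ that aligns no position to itself. It does not depend on the
weights.

\begin{fact}\label{fct:known}
The following statements hold.
\begin{enumerate}
\item If $\mu$ is a metric on $\Sigma\cup\{\eps\}$, then $\ed^\mu$ is a metric on
  strings~\cite{S74}.
\item We have $\self(Y)\le\self(X)$ for every fragment $Y$ of $X$, and
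  $\self(XX')\le\self(X)+\self(X')$~\cite[Lemma 4.2]{CKW23}.
\item If $s$ and $s'$ are periods of $X$ and $s+s'\le|X|$, then $\gcd(s,s')$ is a period
  of $X$~\cite{FW65}.
\end{enumerate}
\end{fact}

\subsubsection*{Encoding Edits}

\begin{lemma}\label{lem:list}
Consider alignments of $X_j$ onto $Y_j$ for $j\in[1\dd J]$, with at most $d$ edits in
total, where $d\ge1$. Suppose that $J$, $\sum_j|X_j|$, and $\sum_j|Y_j|$ are at most
$\ell$. Then the edit information of these alignments, relative to their starting points,
takes $\Oh(d\log(2+\ell\sigma/d))$ bits. Given this information, each of $X_j$ and $Y_j$
determines the other.
\end{lemma}
\begin{proof}
Let $e\le\min(d,2\ell)$ be the number of edits. For each edit, record its two symbols, the
increase in $j$ since the previous edit, and the number of matches directly preceding it in
its alignment. These $2e$ integers sum to at most $2\ell$. With self-delimiting codes,
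concavity of the logarithm gives $\Oh(e\log(2+\ell/e)+e\log\sigma)
=\Oh(e\log(2+\ell\sigma/e))$ bits for $e\ge1$. The last expression increases with $e$.
Replaying the edits copies all matched characters from one string to the other.
\end{proof}

\section{Full Proof}\label{app:full}

We now prove Main Theorem~\ref{thm:ub}. Fix a normalized metric $\mu$ with
$\mu\le w\le\rho\mu$. If $k>m/6$, Alice sends both strings in $\Oh(n\log\sigma)=\Oh(B_1)$
bits. We thus assume that $k\le m/6$. In particular, $\log m=\Oh(k\log(m/k))$.

\subsection{The Inference Graph of the Entire Text}

Let $\F$ be the set of all $w$-optimal alignments of $P$ onto $k$-error occurrences. One
bit handles $\F=\varnothing$, so we assume otherwise. Split $[0\dd n]$ into $\Oh(\beta)$
intervals of at most $\lceil m/4\rceil$ positions, and group the alignments by the interval
in which their image starts. In each nonempty group, choose an alignment $\Xp$ whose image
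starts first and an alignment $\Xs$ whose image ends last. These two \emph{frames} may
coincide. The \emph{window} $W$ of the group is a private copy of the fragment of $T$
between that start and that end. We view the alignments of the group as alignments onto
fragments of $W$. All images have length at least $m-k$ and start before position $m/4$ of
$W$, so the images of the two frames cover $W$.

Alice always indicates the nonempty groups and sends the endpoints and the edit information
of all frames. By Lemma~\ref{lem:list}, this takes $\Oh(B_1)$ bits.

\begin{definition}[Compare {\cite[Definition 4.1]{KNW24}}]
Let $S\subseteq\F$ contain all frames. The vertices of $\bG_S$ are the characters of $P$
and of all windows. Two of them are adjacent if an alignment in $S$ matches them. A
component and its characters are \emph{red} if an alignment in $S$ edits one of these
characters, and \emph{black} otherwise. We call $S$ \emph{live} if $P$ has a black
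character.
\end{definition}

Until the final proof, we fix a live set $S$. Let $\pi_0<\dots<\pi_{M-1}$ be the black
positions of $P$. For a window $W$, let $\tau_0<\dots<\tau_{N-1}$ be its black positions,
where $N$ depends on $W$. The \emph{shift} of an alignment in $S$ is the number of black
characters of its window that precede its image.

\begin{lemma}[Compare {\cite[Claims 4.5 and 4.6]{KNW24}}]\label{lem:shift}
An alignment in $S$ with window $W$ and shift $s$ matches $P[\pi_j]$ to $W[\tau_{j+s}]$ for
all $j\in[0\dd M)$. The shifts of $\Xp$ and $\Xs$ are $0$ and $N-M$, respectively, and
$s\le N-M\le M/2$.
\end{lemma}
\begin{proof}
Black characters are never edited and are matched only to black characters. So the
alignment matches the black characters of $P$, in order, to those of its image. This proves
everything except $N-M\le M/2$.

Let $s=N-M\ge1$. The first $s$ black characters of $W$ precede the image of $\Xs$. Hence,
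$\tau_{s-1}<m/4$, these characters lie in the image of $\Xp$, and $s\le M$. From $\Xp$, we
get $\pi_{s-1}\le\tau_{s-1}+k$. From $\Xs$, we then get
$\tau_{2s-1}\le m/4+\pi_{s-1}+k<m/2+2k\le m-k$. So $\tau_{2s-1}$ lies in the image of
$\Xp$, which means that $2s\le M$.
\end{proof}

Let $\Delta$ be the largest shift over all windows. If $\Delta>0$, let $g$ be the greatest
common divisor of all shifts. If $\Delta=0$, let $g=M+1$. There are at most
$\lambda=1+\Delta/g$ different shifts. We obtain $P^\#$ from $P$ by replacing each
$P[\pi_j]$ with a fresh \emph{placeholder} $\#_{j\bmod g}$.

\begin{lemma}\label{lem:mask}
From $P^\#$ and the frames, Bob can compute a list of alignments of $P$ onto fragments of
$T$, each with its correct edit information, that contains $S$.
\end{lemma}
\begin{proof}
An alignment with shift $s>0$ and the frame $\Xp$ of its window show that
$P[\pi_j]=W[\tau_{j+s}]=P[\pi_{j+s}]$ whenever $j+s<M$. So every nonzero shift is a period
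of $P[\pi_0]\cdots P[\pi_{M-1}]$ of size at most $M/2$. If $\Delta>0$, then $g$ is a period
too, by Fact~\ref{fct:known}. If $\Delta=0$, all placeholders in $P^\#$ are distinct. In
both cases, equal placeholders stand for equal letters.

Define $W^\#$ by replacing each $W[\tau_i]$ with $\#_{i\bmod g}$. All shifts are multiples
of $g$, so each alignment in $S$ matches placeholders only to equal placeholders. Every
character of $W^\#$ is edited by a frame or matched by it to a character of $P^\#$. Hence,
Bob can compute $W^\#$, and a placeholder stands for the same letter in both strings. He
lists all alignments of $P^\#$ onto fragments of the strings $W^\#$ that edit no
placeholder. Their edit information is the same for the original strings.
\end{proof}

It remains to encode $P^\#$. The black characters cut $P$ into possibly empty \emph{gaps}
$P_0,\dots,P_M$, and each window into gaps $W_0,\dots,W_N$. We call $P_1,\dots,P_{M-1}$ the
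\emph{inner} gaps. Removing the black matches cuts an alignment in $S$ with shift $s$ into
$w$-optimal \emph{pieces} with indices $0,\dots,M$:
\begin{itemize}
\item piece $j\in(0\dd M)$ aligns $P_j$ onto $W_{j+s}$;
\item piece $0$ aligns $P_0$ onto a suffix of $W_s$, which is all of $W_0$ for $\Xp$;
\item piece $M$ aligns $P_M$ onto a prefix of $W_{M+s}$, which is all of $W_N$ for $\Xs$.
\end{itemize}
A \emph{column} consists of all gaps, of $P$ and of all windows, whose indices have a given
residue modulo~$g$. Each piece stays within one column.

\subsection{Reducing the Inner Gaps to One Period}

\begin{lemma}\label{lem:layers}
Suppose that $\Delta>0$. There is a graph $H$ on the inner gaps whose components are the
residue classes modulo $g$ and whose edges carry alignments of total $\mu$-cost at most
$6k$. Moreover, there is a message of $\Oh(k\log(m\sigma/k))$ bits that lets Bob derive all
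inner gaps from any $g$ consecutive ones with known indices.
\end{lemma}
\begin{proof}
Let $s>0$ be the shift of an alignment with window $W$. For $j\in(0\dd M-s)$, it aligns
$P_j$ onto $W_{j+s}$, and $\Xp$ aligns $P_{j+s}$ onto $W_{j+s}$. Since $\mu\le w$ and
$\ed^\mu$ is a metric,
\begin{equation}\label{eq:period}
  \sum_{j\in(0\dd M-s)}\ed^\mu(P_j,P_{j+s})\le2k .
\end{equation}

\emph{The graph.}
Choose shifts $s_1=\Delta,s_2,\dots,s_r$ so that $g_h=\gcd(s_1,\dots,s_h)$ strictly
decreases to $g_r=g$. Then $g_h\le\Delta/2^{h-1}$ and $r=\Oh(\log m)$. \emph{Layer $h$} of
$H$ has the edges $\{P_j,P_{j+s_h}\}$ for $j\in J_h$, each with a $\mu$-optimal alignment.
Here, $J_1=(0\dd M-\Delta)$. For $h\ge2$, we follow~\cite{KNW26} and let $J_h$ be the
cheapest of the intervals $(ag_{h-1}\dd(a+1)g_{h-1})$ with $0\le a<\Delta/g_{h-1}$. These
at least $2^{h-2}$ intervals are disjoint, and they lie in
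$(0\dd\Delta)\subseteq(0\dd M-s_h)$. By~\eqref{eq:period}, layer $1$ costs at most $2k$,
and layer $h$ costs at most $8k/2^h$. The total is at most $6k$.

After layer $1$, the components are the classes modulo $g_1=\Delta$, and all of them are
nonempty. Suppose that after layer $h-1$ they are the classes modulo $g_{h-1}$. For each
nonzero residue $x$, layer $h$ has exactly one edge from class $x$ to class $x+s_h$. With
an edge for $x=0$ as well, these edges would form one cycle on each coset modulo $g_h$. A
cycle stays connected when one edge is removed, so the new components are the classes
modulo $g_h$.

\emph{The message.}
Alice sends $M$ and $r$, and she indicates which layers contain edits. By
Lemma~\ref{lem:list}, the edit information of those layers takes
\[
  \Oh\Big(\sum_{h\ge1}\frac{k}{2^h}\log\Big(2+\frac{2^hm\sigma}{k}\Big)\Big)
  =\Oh\Big(k\log\frac{m\sigma}{k}\Big)\text{ bits.}
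\]
If $k\ge\sqrt m$, she also sends all $s_h$ and $J_h$, using $\Oh(\log^2m)=\Oh(k)$ bits. Bob
then knows $H$ and can propagate the gaps along its edges.

If $k<\sqrt m$, she can afford $\Oh(k\log m)$ bits. She sends $s_h$ and $J_h$ for layer $1$
and for the at most $6k$ layers with edits. Let $\sim_h$ be the equivalence relation
generated by the edit-free edges of layers $1,\dots,h$. Equivalent gaps are equal strings,
so Bob needs only $\sim_r$ and the edges with edits. For the layers sent so far, he can
compute $\sim_h$ from $\sim_{h-1}$.

Consider an edit-free layer $h\ge2$. Alice sends $g_{h-1}/g_h$ and
$(s_h\bmod g_{h-1})/g_h$. This takes $\Oh(\log(g_{h-1}/g_h))$ bits, which sums to
$\Oh(\log m)$ over all layers. Suppose that residue class $x$ modulo $g_{h-1}$ splits into
$n_x$ classes of $\sim_{h-1}$. The earlier layers connect each residue class and have at
most $6k$ edges with edits. Hence, $\sum_x(n_x-1)\le6k$, and so $\prod_xn_x\le2^{6k}$. Bob
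knows the residues of both endpoints of each new edge. Each residue occurs at most once as
a first endpoint and at most once as a second endpoint. Thus, there are at most $2^{12k}$
possibilities for the $\sim_{h-1}$-classes of all endpoints. Alice names the correct one in
$12k$ bits, which determines $\sim_h$. The total is $\Oh(kr)=\Oh(k\log m)$ bits.
\end{proof}

\subsection{Trees and Threads}

Next, we connect each column by a tree whose edges carry alignments between entire gaps.
Pieces $0$ and $M$ may cover only part of a gap, so we first pad the outermost gaps.

\emph{Padding.}
Suppose that $\Delta>0$, and take a window $W$ with $N-M=\Delta$. Let $Z$ be the prefix of
$W_\Delta$ that piece $0$ of $\Xs$ leaves uncovered. Let $Z'$ be the suffix of $W_M$ that
piece $M$ of $\Xp$ leaves uncovered. The gaps $P_\Delta$ and $P_{M-\Delta}$ are inner, and
passing through $W_\Delta$ and $W_M$ shows that
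\[
  \ed^\mu(ZP_0,P_\Delta)\le2k\qquad\text{and}\qquad
  \ed^\mu(P_MZ',P_{M-\Delta})\le2k .
\]
We prepend $Z$ to the first gap of $P$ and of every window, and we append $Z'$ to the last
gap of $P$ and of every window. If $\Delta=0$, we add nothing. The padding serves only the
analysis, and the pieces do not change. A piece $0$ now aligns a suffix of one gap onto a
suffix of another, and a piece $M$ aligns a prefix onto a prefix.

\emph{Trees.}
If $\Delta>0$, the \emph{pattern edges} are a spanning forest of $H$ together with
$\{P_0,P_\Delta\}$ and $\{P_M,P_{M-\Delta}\}$, all with $\mu$-optimal alignments. If
$\Delta=0$, each column has a single gap of $P$, and there are no pattern edges. Each gap
$W_i$ of each window is attached as a leaf by a \emph{text edge}. This edge carries piece
$i$ of $\Xp$ if $i<M$, and piece $i-(N-M)>0$ of $\Xs$ otherwise, extended by matching any
padding. We measure pattern edges by $\mu$ and text edges by $w$. Over all columns, the
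pattern edges cost at most $10k$, and the text edges cost at most $2k$ per window.

\begin{definition}
A \emph{thread} of a column is a choice of one character from each of its padded gaps such
that every tree edge matches the two characters chosen at its ends.
\end{definition}

Fix a column. Alignments preserve order, so its threads are disjoint and appear in the same
order in all gaps. We number them $1,\dots,L$ and let $Q[1\dd L]$ be the string of their
letters. We add dummy threads $0$ and $L+1$ at the two ends of every gap. For a gap $U$ and
threads $a<b$, let $U(a,b)$ be the part of $U$ strictly between them.

A tree edge from $U$ to $V$ aligns $U(a,b)$ onto $V(a,b)$. Let $\omega(a,b)$ be the total
cost of these parts over all tree edges of the column, and let $\omega_P(a,b)$ be the share
of the pattern edges. Both functions are nonnegative and \emph{additive}, that is,
$\omega(a,b)+\omega(b,c)=\omega(a,c)$. For an additive function $\nu$, write
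$\|\nu\|=\nu(0,L+1)$. Summing over all columns, we have
\begin{equation}\label{eq:omega}
  \sum\|\omega_P\|\le10k\qquad\text{and}\qquad\sum\|\omega\|=\Oh(\beta k).
\end{equation}

A piece in this column \emph{touches} a thread in $[1\dd L]$ if one of the two fragments
that it aligns contains a character of the thread. It \emph{keeps} the thread if it matches
two characters of the thread to each other. It \emph{breaks} the threads that it touches
but does not keep. By convention, a piece keeps thread $0$ unless its index is $0$, and it
keeps thread $L+1$ unless its index is $M$. Thus, a piece from $U$ to $V$ that keeps $a<b$
aligns $U(a,b)$ onto $V(a,b)$ optimally.

For $C\subseteq[1\dd L]$, let $\cov(C)$ be the least total self-edit distance of a family
of fragments of $Q$ that covers the positions $C$. This function is monotone and
subadditive, and $\cov([1\dd L])=\self(Q)$ by Fact~\ref{fct:known}.

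\begin{lemma}\label{lem:threads}
In every column, the following statements hold.
\begin{enumerate}
\item\label{it:broken} Each thread in $[1\dd L]$ is broken by some piece.
\item\label{it:loose} At most $\omega(a,b)$ characters of $U(a,b)$ belong to no thread.
\item\label{it:local} If a piece keeps $a<b$ and makes $e$ edits between them, then the set
  $C$ of threads in $(a\dd b)$ that it breaks satisfies $\cov(C)\le2e+2\omega(a,b)$.
\item\label{it:global} The set $C$ of all threads broken by one piece satisfies
  $\cov(C)\le2k+2\|\omega\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{it:broken}) Suppose that no piece breaks a thread, and consider its characters
outside the padding. There is at least one, because each column has an unpadded gap. Every
alignment in $S$ that involves such a character matches it to another such character. So
these characters form black components of $\bG_S$. However, gaps contain only red
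characters.

(\ref{it:loose}) Root the tree at $U$, and follow a character of $U(a,b)$ away from the
root through matches. If it belongs to no thread, it reaches a tree edge that edits it on
the parent's side, between threads $a$ and $b$. Distinct characters reach distinct edits,
and each edit costs at least $1$.

(\ref{it:local}) Let the piece go from $U$ to $V$. Pair $x$ with $y$, for
$x,y\in(a\dd b)$, if the piece matches the character of thread $x$ in $U$ to the character
of thread $y$ in $V$. This is an order-preserving matching of equal letters of $Q(a\dd b)$.
If $x$ is not paired, its character in $U$ is edited or is matched to a character in no
thread. By~(\ref{it:loose}), this happens at most $e+\omega(a,b)$ times. We get an
alignment of $Q(a\dd b)$ onto itself with at most that many deletions and equally many
insertions. The positions that it aligns to themselves are exactly the kept threads.
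Cutting it at these positions proves the bound.

(\ref{it:global}) The threads present in the two fragments form two suffixes of $[1\dd L]$
or two prefixes of $[1\dd L]$. Apply the previous argument to the longer of these
intervals, counting unpaired threads on the side where all of it is present. There are at
most $k+\|\omega\|$ of them.
\end{proof}

\subsection{Bounding the Self-Edit Distance of the Gaps}

Set $\xi=\min\{\rho\beta,\,k,\,\lambda\beta\}$.

\begin{lemma}\label{lem:self}
Choose one unpadded gap from each column. The self-edit distances of these gaps sum to
$\Oh((\beta+\xi)k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:threads}(\ref{it:loose}), a gap $U$ satisfies
$\self(U)\le\self(Q)+2\|\omega\|$, because we can delete and insert each character that
belongs to no thread. By~\eqref{eq:omega}, it suffices to bound the sum of $\self(Q)$.

Fix a column. Suppose that each piece $\Y$ has a \emph{partner}, which is a piece with the
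same index between the same two gaps, possibly $\Y$ itself. An \emph{anchor} of $\Y$ is a
thread kept by both $\Y$ and its partner. Since $M\ge1$, at least one dummy thread is an
anchor. Suppose further that $\nu$ is a nonnegative additive function such that
\begin{equation}\label{eq:nu}
  \ed^w(U(a,b),V(a,b))\le\nu(a,b)
  \quad\text{whenever $a<b$ are anchors of a piece from $U$ to $V$.}
\end{equation}

\begin{claim}\label{clm:cover}
We have $\self(Q)\le8\|\nu\|+8\|\omega\|$, with an extra term $12k+12\|\omega\|$ if the
column contains $P_0$ or $P_M$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:threads}(\ref{it:broken}), each thread in $[1\dd L]$ is broken by some
piece. It then lies strictly between two consecutive anchors of that piece, before its
first anchor, or after its last anchor.

Let $a<b$ be consecutive anchors of a piece. Every thread in $(a\dd b)$ is broken by the
piece or by its partner. Both are optimal, so by~\eqref{eq:nu} each makes at most
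$\nu(a,b)$ edits between $a$ and $b$. Lemma~\ref{lem:threads}(\ref{it:local}) gives
$\cov((a\dd b))\le4\nu(a,b)+4\omega(a,b)$. Among all such intervals, over all pieces, take
an inclusion-minimal family $(a_i\dd b_i)$ with the same union, sorted from left to right.
Interval $i+1$ has an element that is in no other, so $b_i\le a_{i+2}$. By additivity, the
union has $\cov$ at most $8\|\nu\|+8\|\omega\|$.

Only pieces with index $0$ can break a thread before their first anchor. Let $u$ be the
first thread in the original, unpadded part of $P_0$, or $u=L+1$ if there is none. Take a
piece with index $0$ whose first anchor $b$ is largest. This piece and its partner both
touch all threads in $[u\dd b)$, so each of these threads is broken by one of the two.
Threads in $[1\dd u)$ are kept by no piece with index $0$. Among these pieces, one that
touches the most threads therefore breaks every thread in $[1\dd u)$ that any of them
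breaks. So three pieces account for all threads broken before a first anchor.
Symmetrically, three pieces with index $M$ account for all threads broken after a last
anchor. Lemma~\ref{lem:threads}(\ref{it:global}) gives the extra term.
\end{proof}

The extra term arises in at most two columns, so
$\sum\self(Q)=\Oh(\beta k+\sum\|\nu\|)$. We now give three ways to satisfy~\eqref{eq:nu}.

\emph{Using the distortion.}
Let each piece be its own partner, and let $\nu=\rho\omega$. The triangle inequality along
the tree path from $U$ to $V$ gives $\ed^\mu(U(a,b),V(a,b))\le\omega(a,b)$, and
$\ed^w\le\rho\,\ed^\mu$. Here, $\sum\|\nu\|=\Oh(\rho\beta k)$.

\emph{Using the pattern.}
Let each piece be its own partner, and let $\nu=k\omega_P+\omega$. If $\omega_P(a,b)>0$,
then $\omega_P(a,b)\ge1$, and~\eqref{eq:nu} holds because the piece costs at most $k$.
Otherwise, all gaps of $P$ in the column agree with $U$ between threads $a$ and $b$. The
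text edge at $V$ then transforms $U(a,b)$ into $V(a,b)$ at $w$-cost at most $\omega(a,b)$.
Here, $\sum\|\nu\|=\Oh(k^2+\beta k)$.

\emph{Using the shifts.}
For each window and each shift that occurs in it, fix one \emph{reference} alignment in
$S$. The partner of a piece is the piece with the same index in the reference for its
window and shift. Start with $\nu=0$. For each reference piece in the column and each pair
$a<b$ of consecutive threads that it keeps, add its $w$-cost between them to $\nu(a,a+1)$.
Extend $\nu$ additively. A reference piece then costs at most $\nu(a,b)$ between any two
threads $a<b$ that it keeps, which proves~\eqref{eq:nu}. There are $\Oh(\lambda\beta)$
references, so $\sum\|\nu\|=\Oh(\lambda\beta k)$.

Taking the best of the three choices proves the lemma.
\end{proof}

\subsection{Putting Everything Together}

\begin{lemma}\label{lem:encode}
For every live set $S$, Bob can recover $P^\#$ from the frames and $\Oh(B_1+B_2)$ further
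bits.
\end{lemma}
\begin{proof}
If $\Delta=0$, let $R=P$. Otherwise, let $R$ be the shortest of the $\Delta/g$ disjoint
fragments $P(\pi_{ag}\dd\pi_{(a+1)g})$ with $0\le a<\Delta/g$. In both cases, $R$ consists
of $g$ consecutive unpadded gaps separated by black characters, and
$|R|\le2m/\lambda\le2n/\xi$.

By Lemma~\ref{lem:self}, some alignment of $R$ onto $R$ with $\Oh((\beta+\xi)k)$ edits
aligns exactly the black positions to themselves. Alice sends its edit information and the
numbers $|R|$, $M$, $\Delta$, $g$, $\pi_0$, and, if defined, $a$. Bob learns the black
positions of $R$ from the alignment and the red characters from Lemma~\ref{lem:reveal}. If
$\Delta=0$, he is done.

Otherwise, Alice adds the message of Lemma~\ref{lem:layers}. Bob obtains all inner gaps
and, using $\pi_0$, their positions in $P$. For $P_0$ and $P_M$, he propagates the known
characters along the frames. To see that this suffices, take a window $W$ with
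$N-M=\Delta$. Each character of $P_0$ is edited by $\Xs$ or matched to a character of
$W_\Delta$. That character is in turn edited by $\Xp$ or matched to a character of the
inner gap $P_\Delta$. In the same way, $P_M$ follows from $P_{M-\Delta}$ through $W_M$.

It remains to bound the size of the edit information for $R$, using Lemma~\ref{lem:list}.
\begin{itemize}
\item If $\xi\le\beta$, there are $\Oh(\beta k)$ edits and $|R|\le m$. This gives
  $\Oh(B_1)$ bits.
\item If $\beta<\xi\le\sqrt{n/k}$, then $\xi\le p$ and there are $\Oh(\xi k)$ edits. Up to
  a constant factor, the number of bits is at most
  \[
    \xi k\log\frac{n\sigma}{\xi^2k}
    =\xi k\log\frac{n\sigma}{p^2k}+2\xi k\log\frac p\xi\le B_2+2pk\le3B_2 .
  \]
\item If $\xi>\sqrt{n/k}$, then $p=\sqrt{n/k}$ and $|R|\le2pk$. The alignment has at most
  $2|R|$ edits, so $\Oh(pk\log\sigma)=\Oh(B_2)$ bits suffice.\qedhere
\end{itemize}
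\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:ub}]
Alice sends the frames and tells Bob which of the following three cases applies.

Suppose that $\F$ is live. Alice applies Lemma~\ref{lem:encode} to $S=\F$. By
Lemma~\ref{lem:mask}, Bob obtains a list of alignments that contains $\F$, each with its
correct edit information and hence its correct cost. For each fragment of $T$, he retains
the cheapest listed alignments if their cost is at most $k$. The result is exactly $\F$.

Suppose that the set of frames is not live. Then every character of $P$ is connected to an
edited character by matches of frames. So Bob already knows $P$.

In the remaining case, add the alignments of $\F$ to the frames one at a time. This yields
a live set $S$ and an alignment $\Y\in\F$ such that $S\cup\{\Y\}$ is not live. Alice
applies Lemma~\ref{lem:encode} to $S$. She also sends the window, the endpoints, and the
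edit information of $\Y$, which takes $\Oh(B_1)$ bits. Bob computes $P^\#$ and all strings
$W^\#$ as in Lemma~\ref{lem:mask}. He thus knows every character that is red in $\bG_S$ or
edited by $\Y$. Each edge of $\bG_{S\cup\{\Y\}}$ joins two known characters, joins two
equal placeholders, or is a match of $\Y$. Every character of $P$ is connected to an edited
one in this graph, so Bob again learns $P$.

In the last two cases, $P$ and the frames determine all windows. These contain all
$k$-error occurrences, so Bob computes $\F$ and its edit information directly. In every
case, the message has $\Oh(B_1+B_2)$ bits.
\end{proof}

\end{document}
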